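\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ls}{\mathrm L}
\newcommand{\bG}{\mathbb G}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\pO}{\partial\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\dd}{\,\mathrm d}

\title{Boundary values of singular solutions\\ for space-time fractional equations}
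\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear diffusion in a bounded domain, with a Caputo or Riemann--Liouville derivative in time, a self-adjoint operator of order $2s$ in space, and singular boundary data. Chan, G\'omez-Castro and V\'azquez solved this problem for integrable data and obtained the boundary values for continuous data, under three extra assumptions on the heat kernel. We remove all three assumptions and allow the boundary datum to be a measure. We then show that integrable data are attained in $L^1$, find the sharp range of rates for H\"older data, and prove a Fatou theorem on almost everywhere boundary limits. For the restricted and spectral fractional Laplacians we show that every non-negative distributional solution is obtained in this way, from a unique boundary measure.
\end{abstract}

\section{Introduction}

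Let $\Omega\subset\R^d$ be a bounded smooth domain, let $\Ls$ be a self-adjoint elliptic operator of order $2s<d$, and let $0<\alpha<1$. We are concerned with the way in which the boundary datum $h$ is attained in the problem
\begin{equation}\tag{P$_\bullet$}\label{eq:P}
\begin{cases}
{}^\bullet\partial_t^\alpha u+\Ls u=f &\text{in }(0,T)\times\Omega,\\
u=0&\text{in }(0,T)\times(\R^d\setminus\oO)\text{, if applicable},\\
u/u^\star=h&\text{on }(0,T)\times\pO .
\end{cases}
\end{equation}
Here $u^\star$ is a positive solution of $\Ls u^\star=0$, defined below, which usually blows up at $\pO$. Write $\cI^av(t)=\Gamma(a)^{-1}\int_0^t(t-\tau)^{a-1}v(\tau)\dd\tau$. For $\bullet=C$ the time derivative is Caputo's, $\cI^{1-\alpha}\partial_tu$, and the initial condition is $u(0)=u_0$. For $\bullet=R$ it is the Riemann--Liouville derivative $\partial_t\cI^{1-\alpha}u$, and the initial condition is $\cI^{1-\alpha}u(0^+)=u_0$.

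The closest earlier work is that of Chan, G\'omez-Castro and V\'azquez \cite{CGV2}, who introduced \eqref{eq:P} and whose framework we adopt. It builds on the elliptic theory in \cite{AGV} and on the case $\alpha=1$ in \cite{CGV1}. The case $h=0$ is treated by Gal and Warma \cite{GW}. For second-order operators, boundary data in Sobolev spaces are considered in \cite{Fu,KY}.

When $\alpha=1$, non-negative solutions have been represented by boundary measures: see Hui and Chou \cite{HC} for the heat equation, and Armstrong, Bogdan and Rutkowski \cite{ABR} for the restricted fractional Laplacian in Lipschitz sets. On the elliptic side, see \cite{Kim} for a relative Fatou theorem and \cite{BW} for recent results on representation and traces. We do not know of counterparts of these results for \eqref{eq:P}.

Our aim is to give a boundary theory for \eqref{eq:P} under the hypotheses that \cite{CGV2} uses for $h=0$. Theorem~\ref{thm:wp} gives well-posedness for measure data. Theorems~\ref{thm:bc} and~\ref{thm:fatou} describe how these data are attained. Theorem~\ref{thm:repr} is a converse, and gives uniqueness for the differential equation with its boundary condition.

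\section{Hypotheses, main results, and comparison with earlier theory}

Let $\delta(x)=\operatorname{dist}(x,\pO)$. We take $\Ls$ to be positive and self-adjoint in $L^2(\Omega)$, with an orthonormal basis of eigenfunctions $\varphi_j$ and eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$. Its inverse is $\cG[\psi](x)=\int_\Omega\bG(x,y)\psi(y)\dd y$, where the formula is understood at every $x$. Its semigroup is $\cS(t)=e^{-t\Ls}$, with kernel $\bS$. We write $D_\gamma v(\zeta)=\lim_{y\to\zeta}v(y)/\delta(y)^\gamma$ for $\zeta\in\pO$. The following two hypotheses are in force throughout.

\begin{hypothesis}[Green function]\label{hyp:G}
The kernel $\bG$ is symmetric and, for some $s,\gamma\in(0,1]$,
\begin{gather}
\bG(x,y)\asymp|x-y|^{2s-d}\Big(1\wedge\frac{\delta(x)}{|x-y|}\Big)^\gamma\Big(1\wedge\frac{\delta(y)}{|x-y|}\Big)^\gamma,\tag{G1}\label{G1}\\
D_\gamma\bG(x,\zeta)\text{ exists for all }x\in\Omega,\ \zeta\in\pO,\tag{G2}\label{G2}\\
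\cG:\delta^\gamma L^\infty(\Omega)\to\delta^\gamma C(\oO).\tag{G3}\label{G3}
\end{gather}
\end{hypothesis}

\begin{hypothesis}[Submarkovian semigroup]\label{hyp:S}
\begin{equation}\tag{S1}\label{S1}
0\le v\le1\implies0\le\cS(t)v\le1 .
\end{equation}
\end{hypothesis}

We shall use the exponents
\[
N=d-2s+2\gamma,\qquad\beta=1+2\gamma-2s,\qquad\kappa=2s/\alpha,\qquad\sigma_*=\min\{2s,\beta\}.
\]
For a finite measure $\nu$ on $\pO$ let $\cM[\nu](x)=\int D_\gamma\bG(x,\zeta)\dd\nu(\zeta)$. Then $u^\star=\cM[\mathrm d\zeta]$, where $\mathrm d\zeta$ is surface measure. We set $\Sigma=[0,T)\times\pO$, $X=L^1(0,T;L^1(\Omega,\delta^\gamma))$ and $A_\eps=\{\eps<\delta<2\eps\}$. For $x$ near $\pO$, the nearest boundary point is $\pi(x)$.

With $\Phi$ the Mainardi function of order $\alpha$, the kernel of the time-fractional problem is
\[
\bP_\alpha(t,x,y)=\int_0^\infty\eta_r(t)\,\bS(r,x,y)\dd r,\qquad\eta_r(t)=\alpha rt^{-1-\alpha}\Phi(rt^{-\alpha}),
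\]
extended by zero for $t\le0$. We always take $u_0\in L^1(\Omega,\delta^\gamma)$ and $f\in X$, and we merge them into one measure on $[0,T)\times\Omega$:
\[
F=f\dd t\dd x+k_\bullet\otimes u_0\dd x,\qquad k_C=\frac{t^{-\alpha}\dd t}{\Gamma(1-\alpha)},\qquad k_R=\text{the Dirac mass at }0 .
\]
For a finite signed measure $h$ on $\Sigma$ we define
\begin{equation}\label{eq:H}
\cH_\bullet[u_0,f,h](t,x)=\int\bP_\alpha(t-\tau,x,y)\dd F(\tau,y)+\int_\Sigma D_\gamma\bP_\alpha(t-\tau,x,\zeta)\dd h(\tau,\zeta).
\end{equation}
The index $\bullet$ is omitted if $u_0=0$. For $h\in L^1(\Sigma)$, this formula and the next definition are those of \cite{CGV2}.

\begin{definition}
A function $u\in X$ is a \emph{weak-dual solution} of \eqref{eq:P} if, for all $\phi\in\delta^\gamma L^\infty((0,T)\times\Omega)$,
\[
\int_0^T\!\!\int_\Omega u(t,x)\phi(T-t,x)\dd x\dd t=\int\cH[0,\phi,0](T-t,x)\dd F+\int_\Sigma D_\gamma\cH[0,\phi,0](T-t,\zeta)\dd h .
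\]
\end{definition}

The main result of \cite{CGV2}, Theorem 2.6 there, makes three further assumptions. The first, called (S2), is that $\bS(t,x,y)\le C(\eps)\delta(x)^\gamma$ for $|x-y|\ge\eps$. The other two are
\begin{gather}
D_\gamma\bG(x,\zeta)=\int_0^\infty D_\gamma\bS(r,x,\zeta)\dd r,\qquad D_\gamma\bP_\alpha(t,x,\zeta)=\int_0^\infty\eta_r(t)D_\gamma\bS(r,x,\zeta)\dd r,\tag{E}\label{E}\\
\lim_{x\to\zeta_0}\frac1{u^\star(x)}\int_0^\infty\Phi(\xi)\int_{\xi t^\alpha}^\infty\int_{\pO}D_\gamma\bS(r,x,\zeta)\dd\zeta\dd r\dd\xi=0\quad\text{for }t>0,\ \zeta_0\in\pO .\tag{S3}\label{S3}
\end{gather}
Under (S2) and \eqref{E}, it gives well-posedness for $h\in L^1(\Sigma)$, and shows that $\cH[0,0,h]$ is the limit of solutions with a particular sequence of sources concentrating at $\pO$. Under \eqref{S3} as well, it gives the boundary condition for continuous $h$.

In Sections~\ref{sec:heat} and~\ref{sec:wp} we show that \eqref{E} and \eqref{S3} always hold. Assumption (S2) is never used.

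\begin{theorem}\label{thm:wp}
Assume Hypotheses~\ref{hyp:G} and~\ref{hyp:S}, and let $h$ be a finite signed measure on $\Sigma$.
\begin{enumerate}[\rm i)]
\item Necessarily $\gamma\ge2s-1$. Hence $\beta>0$ and $u^\star\asymp\delta^{2s-\gamma-1}\ge c>0$. Moreover, \eqref{E} and \eqref{S3} hold.
\item Problem \eqref{eq:P} has exactly one weak-dual solution. It is $u=\cH_\bullet[u_0,f,h]$, and
\[
\|u\|_X\le C\big(\|u_0\|_{L^1(\Omega,\delta^\gamma)}+\|f\|_X+|h|(\Sigma)\big).
\]
\item If $f_j\in X$ and $\delta^\gamma f_j\dd t\dd x\to h$ weakly-$*$ in $C([0,T]\times\oO)^*$, then $\cH[0,f_j,0]\to\cH[0,0,h]$ strongly in $X$.
\end{enumerate}
\end{theorem}

It is observed in \cite{CGV1} that no example with $\gamma<2s-1$ is known. By i), there is none under \eqref{S1}. Item iii) covers the sources $f_j=\frac{|\pO|}{|A_{1/j}|}\mathbf 1_{A_{1/j}}\delta^{-\gamma}h(t,\pi(x))$ of \cite{CGV2}, as one sees in normal coordinates.

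Section~\ref{sec:bc} deals with the boundary condition. For the pointwise statements we require
\begin{equation}\label{eq:data}
|u_0(x)|+|f(t,x)|\le Cu^\star(x),
\end{equation}
which holds in particular for bounded $u_0$ and $f$.

\begin{theorem}\label{thm:bc}
Assume Hypotheses~\ref{hyp:G} and~\ref{hyp:S}, and let $u=\cH_\bullet[u_0,f,h]$.
\begin{enumerate}[\rm i)]
\item For every $h\in L^1(\Sigma)$,
\begin{equation}\label{eq:trace}
\lim_{\eps\to0}\frac1\eps\int_0^T\!\!\int_{A_\eps}\Big|\frac{u(t,x)}{u^\star(x)}-h(t,\pi(x))\Big|\dd x\dd t=0 .
\end{equation}
\item Assume \eqref{eq:data}. If $h$ is bounded, and continuous at $(t_0,\zeta_0)\in(0,T)\times\pO$, then $u(t,x)/u^\star(x)\to h(t_0,\zeta_0)$ as $(t,x)\to(t_0,\zeta_0)$.
\item Assume \eqref{eq:data}, $0<\sigma<\sigma_*$, and $|h(t,\zeta)-h(t',\zeta')|\le C(|t-t'|^{1/\kappa}+|\zeta-\zeta'|)^\sigma$ on $\Sigma$. Then, locally uniformly in $t\in(0,T)$,
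\[
\Big|\frac{u(t,x)}{u^\star(x)}-h(t,\pi(x))\Big|\le C\delta(x)^\sigma .
\]
The threshold $\sigma_*$ is optimal for every $\Ls$: if $u_0=f=0$ and $h=1$, the left-hand side is at least $c(t)\delta(x)^{\sigma_*}$ with $c(t)>0$.
\end{enumerate}
\end{theorem}

Our main result concerns rough data. We say that $x\to\zeta$ \emph{non-tangentially} if $x\to\zeta$ with $|x-\zeta|\le a\delta(x)$ for some fixed but arbitrary $a$. One part of the result uses the following condition, which holds for the restricted, spectral and censored fractional Laplacians and for $-\Delta$ (see Appendix~\ref{sec:ex}).

\begin{hypothesis}[Short-time decay]
There is $\eps_0>0$ such that, for all $t>0$, $x\in\Omega$ and $\zeta\in\pO$,
\begin{equation}\tag{O}\label{O}
\int_0^tD_\gamma\bS(r,x,\zeta)\dd r\le C\Big(\frac t{|x-\zeta|^{2s}}\Big)^{\eps_0}D_\gamma\bG(x,\zeta).
\end{equation}
\end{hypothesis}

\begin{theorem}\label{thm:fatou}
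Assume Hypotheses~\ref{hyp:G} and~\ref{hyp:S}, and \eqref{eq:data}. Let $h$ be a finite signed measure on $\Sigma$, let $h_a$ be the density of its absolutely continuous part, and let $u=\cH_\bullet[u_0,f,h]$. For a.e.\ $(t,\zeta)\in\Sigma$ the following hold as $x\to\zeta$ non-tangentially.
\begin{enumerate}[\rm i)]
\item With $\ell=\delta(x)^\kappa$, we have $\displaystyle\frac1{2\ell}\int_{t-\ell}^{t+\ell}\Big|\frac{u(\tau,x)}{u^\star(x)}-h_a(t,\zeta)\Big|\dd\tau\to0$.
\item If $h\in L\log L(\Sigma)$, in particular if $h\in L^p(\Sigma)$ with $p>1$, then $u(t,x)/u^\star(x)\to h(t,\zeta)$.
\item If \eqref{O} holds, then $u(t,x)/u^\star(x)\to h_a(t,\zeta)$, with no condition on the measure $h$.
\end{enumerate}
\end{theorem}

Weak-dual solutions are unique almost by definition. In Section~\ref{sec:repr} we ask instead whether the differential equation has any other solutions. For this we need the answer to the same question in the elliptic case.

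\begin{hypothesis}[Elliptic Martin representation]\label{hyp:M}
There is a weight $\omega\ge c\delta^\gamma$ such that $\Ls$ maps $C_c^\infty(\Omega)$ into $\omega L^\infty(\Omega)$. For $v\in L^1(\Omega,\omega)$, write $\Ls v=\psi$ if $\int v\Ls\varphi=\int\psi\varphi$ for all $\varphi\in C_c^\infty(\Omega)$. For every $\psi\in L^1(\Omega,\delta^\gamma)$:
\begin{itemize}
\item[(M1)] if $\nu$ is a finite measure on $\pO$, then $v=\cG[\psi]+\cM[\nu]$ lies in $L^1(\Omega,\omega)$ and $\Ls v=\psi$;
\item[(M2)] every non-negative $v\in L^1(\Omega,\omega)$ with $\Ls v=\psi$ is of this form, with $\nu\ge0$.
\end{itemize}
\end{hypothesis}

Appendix~\ref{sec:ex} verifies this for the restricted and spectral fractional Laplacians ($d\ge2$) and for $-\Delta$. For $\chi\in C_c^\infty([0,T))$ let
\[
\chi^\sharp(t)=-\frac1{\Gamma(1-\alpha)}\int_t^T(\tau-t)^{-\alpha}\chi'(\tau)\dd\tau .
\]
A subscript $\chi$ denotes integration in time against $\chi$. Thus $u_\chi=\int\chi u\dd t$, and likewise $F_\chi\in L^1(\Omega,\delta^\gamma)$ and the measure $h_\chi$ on $\pO$. Testing the equation and the initial condition with $\chi(t)\varphi(x)$ leads to the next notion, which involves no boundary condition.

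\begin{definition}
A function $u\in L^1_{\rm loc}([0,T);L^1(\Omega,\omega))$ is a \emph{distributional solution} with data $(u_0,f)$ if $\Ls u_\chi=F_\chi-u_{\chi^\sharp}$ for all $\chi\in C_c^\infty([0,T))$.
\end{definition}

Formula \eqref{eq:H} is causal, so it makes sense for Radon measures on $\Sigma$, that is, measures which are finite on $[0,T']\times\pO$ for all $T'<T$.

\begin{theorem}\label{thm:repr}
Assume Hypotheses~\ref{hyp:G}, \ref{hyp:S} and~\ref{hyp:M}.
\begin{enumerate}[\rm i)]
\item For every Radon measure $h$ on $\Sigma$, the function $\cH_\bullet[u_0,f,h]$ is a distributional solution with data $(u_0,f)$. Conversely, every non-negative distributional solution with these data equals $\cH_\bullet[u_0,f,h]$ for a unique Radon measure $h$, and $h\ge0$.
\item Let $h\in L^1(\Sigma)$. Consider the distributional solutions $u$ with data $(u_0,f)$ such that $u\ge-v$ for some non-negative distributional solution $v$ with arbitrary data. Exactly one of them satisfies \eqref{eq:trace}, namely $\cH_\bullet[u_0,f,h]$.
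\end{enumerate}
\end{theorem}

\paragraph{A comment on the scope.}
For the restricted and spectral fractional Laplacians, Theorems~\ref{thm:fatou} and~\ref{thm:repr} show that $u/u^\star$ has finite non-tangential limits a.e.\ for \emph{every} non-negative distributional solution with bounded $u_0$ and $f$. We leave two points open. We do not decide whether Theorem~\ref{thm:fatou} iii) holds without \eqref{O}, and we do not check Hypothesis~\ref{hyp:M} for the censored operator.

\section{From the Green kernel to the heat kernel}\label{sec:heat}

\subsection{Normalised kernels}

We use a ground-state change of measure, in the manner of \cite[Chapter 4]{Da}. Let $\mathrm dm=\delta^{2\gamma}\dd x$ and, for $x,y\in\Omega$ and $\zeta\in\pO$,
\[
g(x,y)=\frac{\bG(x,y)}{\delta(x)^\gamma\delta(y)^\gamma},\qquad g(x,\zeta)=g(\zeta,x)=\frac{D_\gamma\bG(x,\zeta)}{\delta(x)^\gamma}.
\]
By \eqref{G1} and \eqref{G2}, for $z\in\oO$ and $y\in\Omega$,
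\begin{equation}\label{eq:g}
g(z,y)\asymp|z-y|^{2s-d}\big(\delta(y)\vee|z-y|\big)^{-2\gamma}.
\end{equation}
In particular $g(\zeta,y)\asymp|\zeta-y|^{-N}$, and
\begin{equation}\label{eq:g2}
c\le g(z,y)\le C|z-y|^{-N},\qquad g(z,y)\,\delta(y)^{2\gamma}\le C|z-y|^{2s-d}.
\end{equation}
Hence $g(z,\cdot)$ is bounded in $L^a(m)$, uniformly in $z$, if $1<a<1+2s/N$. Define $\cK v(z)=\int g(z,y)v(y)\dd m(y)$ for $z\in\oO$. By \eqref{G3}, \eqref{G2} and Vitali's theorem, $\cK$ maps $L^\infty(\Omega)$ into $C(\oO)$. By Young's inequality for kernels, $\cK$ maps $L^b(m)$ into $L^{b'}(m)$ whenever $0\le1/b-1/b'\le1-1/a$. So some power $\cK^k$ is bounded from $L^2(m)$ into $C(\oO)$.

The functions $e_j=\varphi_j/\delta^\gamma$ are an orthonormal basis of $L^2(m)$, and $e_j=\lambda_j\cK e_j$. Hence $e_j\in C(\oO)$. Since $g\ge c$, we may take $e_1\ge0$, and then $e_1\asymp1$. The continuity statement in the next lemma is due to \cite{CGV1}.

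\begin{lemma}\label{lem:p}
The kernel $p(r,x,y)=\bS(r,x,y)\delta(x)^{-\gamma}\delta(y)^{-\gamma}$ extends to a continuous, symmetric, non-negative function on $(0,\infty)\times\oO\times\oO$ which satisfies the semigroup identity with respect to $m$. For all $z,z'\in\oO$,
\begin{gather}
\int p(r,z,y)\dd m(y)\le Ce^{-\lambda_1r}\quad(r>0),\qquad p(r,z,z')\le C_\eps e^{-\lambda_1r}\quad(r\ge\eps),\label{eq:mass}\\
\int_0^\infty p(r,z,y)\dd r=g(z,y)\quad\text{for a.e. }y\in\Omega .\label{eq:ae}
\end{gather}
If $v\in L^1(\Omega,\delta^\gamma)$ and $\int v\varphi_j=0$ for all $j$, then $v=0$.
\end{lemma}

\begin{proof}
Bessel's inequality for the functional $v\mapsto\cK^kv(z)$ gives $\sum_j\lambda_j^{-2k}e_j(z)^2\le C$. Therefore $p=\sum_je^{-\lambda_jr}e_j\otimes e_j$ converges uniformly for $r\ge\eps$ and obeys the second bound in \eqref{eq:mass}. It is non-negative by \eqref{S1}. The first bound follows from $\int p(r,z,\cdot)e_1\dd m=e^{-\lambda_1r}e_1(z)$.

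Let $T_r$ be the operator with kernel $p(r)$. For bounded $v$ we have $\int_0^\infty T_rv\dd r=\cK v$ in $L^2(m)$. Both sides are continuous on $\oO$, so they agree at every $z$. This is \eqref{eq:ae}.

Finally, $T_r$ is uniformly bounded on $L^1(m)$, so by density $T_r\to I$ strongly in $L^1(m)$ as $r\to0$. In the last assertion $T_r[v/\delta^\gamma]=0$ for all $r$, whence $v=0$.
\end{proof}

\subsection{Exchange of limits at the boundary}

Pointwise boundary values require \eqref{eq:ae} with no exceptional set. The next proof adapts the classical minimality argument of Martin boundary theory.

\begin{lemma}\label{lem:E}
For all $x\in\Omega$ and $\zeta\in\pO$, we have $\int_0^\infty p(r,x,\zeta)\dd r=g(x,\zeta)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The measures $\nu_t=p(t,\zeta,\cdot)\,m$ converge weakly to the Dirac mass at $\zeta$ as $t\to0$.}
They are bounded by \eqref{eq:mass}. Let $\nu$ be a weak limit point on $\oO$. For bounded $v$,
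\[
\int\cK v\dd\nu_t=\int_t^\infty T_rv(\zeta)\dd r\to\cK v(\zeta),
\]
so $\int\cK v\dd\nu=\cK v(\zeta)$. For $W_R=R^{-2s}\cK\mathbf 1_{\Omega\cap B(\zeta,R)}$ this reads
\[
\big(1-\nu(\{\zeta\})\big)W_R(\zeta)=\int_{\oO\setminus\{\zeta\}}W_R\dd\nu .
\]
We have $m(\Omega\cap B(\zeta,R))\asymp R^{N+2s}$ for small $R$. By \eqref{eq:g} and \eqref{eq:g2}, it follows that
\[
0<W_R\le C,\qquad W_R(\zeta)\ge c,\qquad W_R(z)\le CR^N|z-\zeta|^{-N}\ \text{ if }|z-\zeta|\ge2R .
\]
Letting $R\to0$, dominated convergence gives $\nu(\{\zeta\})=1$. The same identity then shows that $\nu$ has no other mass.

\textbf{Step 2: The two inequalities.}
Use \eqref{eq:ae} with $z=x$, and let $y\to\zeta$ outside the exceptional set. Fatou's lemma and \eqref{G2} give $\int_0^\infty p(r,x,\zeta)\dd r\le g(x,\zeta)$. On the other hand, by the semigroup identity and \eqref{eq:ae},
\[
\int_t^\infty p(r,x,\zeta)\dd r=\int g(x,y)\dd\nu_t(y).
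\]
Since $g\ge0$ and $g(x,y)\to g(x,\zeta)$ as $y\to\zeta$, Step 1 shows that the lower limit of the right-hand side as $t\to0$ is at least $g(x,\zeta)$.
\end{proof}

\subsection{Decay in time}

The following estimate comes from a variant of Nash's argument \cite{Na}.

\begin{lemma}\label{lem:moment}
For $x\in\Omega$, $\zeta\in\pO$ and $0<\sigma<N$,
\[
\int_0^\infty r^{\sigma/2s}p(r,x,\zeta)\dd r\le C|x-\zeta|^{\sigma-N}.
\]
\end{lemma}

\begin{proof}
Split $g(y,y')$ according to whether $|y-y'|<R$. By \eqref{eq:g2} and Schur's test, for all $R>0$,
\[
\int v\,\cK v\dd m\le C_0R^{2s}\|v\|_{L^2(m)}^2+C_0R^{-N}\|v\|_{L^1(m)}^2 .
\]
Fix $z\in\oO$ and let $\Psi_z(t)=\int_t^\infty p(r,z,z)\dd r>0$. The choice $v=p(t/2,z,\cdot)$ and \eqref{eq:mass} give
\[
\Psi_z\le-C_0R^{2s}\Psi_z'+C_1R^{-N}.
\]
Taking $R^{-N}=\Psi_z/(2C_1)$ we obtain $-\Psi_z'\ge c\Psi_z^{1+2s/N}$. Hence $\Psi_z(t)\le Ct^{-N/2s}$, uniformly in $z$. Since $p(r,x,\zeta)^2\le p(r,x,x)p(r,\zeta,\zeta)$, this and Lemma~\ref{lem:E} yield
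\[
\int_t^\infty p(r,x,\zeta)\dd r\le C\min\{|x-\zeta|^{-N},t^{-N/2s}\}.
\]
Multiply by $t^{\sigma/2s-1}$ and integrate in $t$.
\end{proof}

\subsection{The range of the exponents}

Let $R_0=2\operatorname{diam}\Omega$ and let $\eps$ be small. We have $|A_\eps\cap B(z,R)|\le C\eps R^{d-1}$ for $R\ge\eps$. Applying \eqref{eq:g} on $B(z,\eps)$ and on the dyadic annuli around it, we find
\begin{equation}\label{eq:layer}
\sup_{z\in\oO}\int_{A_\eps}g(x,z)\dd x\le C\eps\int_\eps^{R_0}R^{-1-\beta}\dd R .
\end{equation}

\begin{proposition}\label{prop:range}
We have $\beta\ge\gamma$, that is, $\gamma\ge2s-1$.
\end{proposition}

\begin{proof}
We approximate the excessive function $1$ by potentials, in the usual way. By \eqref{S1}, $\psi_t=(1-\cS(t)1)/t$ is non-negative. It satisfies
\[
\cG[\psi_t]=\frac1t\int_0^t\cS(r)1\dd r\to1\ \text{ in }L^2(\Omega),\qquad\int\psi_t\varphi_1=\frac{1-e^{-\lambda_1t}}t\int\varphi_1\le C .
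\]
Since $\varphi_1\asymp\delta^\gamma$, estimate \eqref{eq:layer} gives
\[
c\eps\le|A_\eps|=\lim_{t\to0}\int\psi_t\,\cG[\mathbf 1_{A_\eps}]\le C\sup_{y\in\Omega}\int_{A_\eps}g(x,y)\delta(x)^\gamma\dd x\le C\eps^{1+\gamma}\int_\eps^{R_0}R^{-1-\beta}\dd R .
\]
If $\beta<\gamma$, the right-hand side is $o(\eps)$, which is absurd.
\end{proof}

For $b>0$ one has $\int_{\pO}|x-\zeta|^{1-d-b}\dd\zeta\asymp\delta(x)^{-b}$. As $N=d-1+\beta$ and $\beta>0$, it follows that
\begin{equation}\label{eq:w}
w(x):=\frac{u^\star(x)}{\delta(x)^\gamma}=\int_{\pO}g(x,\zeta)\dd\zeta\asymp\delta(x)^{-\beta}.
\end{equation}
Note also that $\sigma_*\le N$. Define $b_\eps(z)=\eps^{-1}\int_{A_\eps}g(x,z)w(x)^{-1}\dd x$. Then
\begin{equation}\label{eq:b}
b_\eps\le C\ \text{ on }\oO,\qquad b_\eps(z)\to0\ \text{ for }z\in\Omega,\qquad b_\eps\ge c\ \text{ on }\pO .
\end{equation}
The first property is \eqref{eq:layer}. The second holds because $g(\cdot,z)$ is bounded near $\pO$. For the third, integrate over $A_\eps\cap B(z,3\eps)$ only.

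\section{The time-fractional problem with measure data}\label{sec:wp}

\subsection{Estimates for the boundary kernel}

We recall some facts from \cite{MMP,Zo}. The function $\Phi$ is a continuous, strictly positive probability density on $[0,\infty)$, and $\Phi(\xi)\sim c_1\xi^{c_2}\exp(-c_3\xi^{1/(1-\alpha)})$ as $\xi\to\infty$, with $c_1,c_3>0$. In particular,
\begin{equation}\label{eq:mono}
\Phi(\xi)\le C\Phi(\xi')\qquad\text{for }0\le\xi'\le\xi .
\end{equation}
The Laplace transform of $\eta_r$ is $e^{-r\lambda^\alpha}$, and $k_C*\eta_r(t)=t^{-\alpha}\Phi(rt^{-\alpha})$. The substitution $\xi=rt^{-\alpha}$ turns $\eta_r(t)\dd t$ into $\Phi(\xi)\dd\xi$.

For $x\in\Omega$ and $z\in\oO$ let
\[
q(t,x,z)=\int_0^\infty\eta_r(t)\,p(r,x,z)\dd r\quad(t>0),\qquad q(t,x,z)=0\quad(t\le0).
\]
Thus $\bP_\alpha(t,x,y)=\delta(x)^\gamma\delta(y)^\gamma q(t,x,y)$.

\begin{lemma}\label{lem:q}
Let $t>0$, $x\in\Omega$, $\zeta\in\pO$, $\rho=|x-\zeta|$ and $0<\sigma<\sigma_*$. Then $D_\gamma\bP_\alpha(t,x,\zeta)=\delta(x)^\gamma q(t,x,\zeta)$, and
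\begin{gather}
\int_0^\infty q(\tau,x,\zeta)\dd\tau=g(x,\zeta),\qquad\int_0^\infty\tau^{\sigma/\kappa}q(\tau,x,\zeta)\dd\tau\le C\rho^{\sigma-N},\label{eq:q1}\\
q(t,x,\zeta)\le\frac Ct\int_t^{2t}q(\tau,x,\zeta)\dd\tau\le\frac C{t\rho^N}\Big(1\wedge\frac{\rho^\kappa}t\Big)^{\sigma/\kappa}.\label{eq:q2}
\end{gather}
If \eqref{O} holds, then also
\begin{equation}\label{eq:q3}
q(t,x,\zeta)\le\frac C{t\rho^N}\Big(\frac t{\rho^\kappa}\Big)^{\alpha\eps_0}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ae} and Fatou's lemma, $\int_0^\infty p(r,x,y)\dd r\le C|x-y|^{-N}$ for all $y\ne x$. Since $\eta_r(t)\le Crt^{-1-\alpha}$, the part $r<\eps$ of the integral defining $q(t,x,y)$ is $O(\eps)$, uniformly for $y$ near $\zeta$. The part $r\ge\eps$ is continuous in $y\in\oO$ by Lemma~\ref{lem:p}. Hence $q(t,x,y)\to q(t,x,\zeta)$ as $y\to\zeta$, which is the first claim.

Next, $\int\eta_r=1$ and $\int\tau^{\sigma/\kappa}\eta_r(\tau)\dd\tau=r^{\sigma/2s}\int\xi^{-\sigma/2s}\Phi(\xi)\dd\xi$. The last integral is finite because $\sigma<2s$. So \eqref{eq:q1} follows from Lemmas~\ref{lem:E} and~\ref{lem:moment}.

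By \eqref{eq:mono}, $\eta_r(t)\le C\eta_r(\tau)$ for $t\le\tau\le2t$. This gives the first inequality in \eqref{eq:q2}. The second follows from \eqref{eq:q1} and Chebyshev's inequality. Finally, under \eqref{O},
\[
\int_0^{2t}q\dd\tau=\int_0^\infty\Phi(\xi)\int_0^{\xi(2t)^\alpha}p(r,x,\zeta)\dd r\dd\xi\le C\rho^{-N}\Big(\frac{t^\alpha}{\rho^{2s}}\Big)^{\eps_0},
\]
and \eqref{eq:q3} follows from the first inequality in \eqref{eq:q2}.
\end{proof}

As in \cite{CGV2}, we normalise the boundary kernel by setting $\Upsilon_x(t,\zeta)=q(t,x,\zeta)/w(x)$. By \eqref{eq:q1} and \eqref{eq:w}, it is a probability density on $\R\times\pO$, and for $0<\sigma<\sigma_*$,
\begin{equation}\label{eq:conc}
\int_0^\infty\!\!\int_{\pO}\Upsilon_x(t,\zeta)\big(t^{1/\kappa}+|x-\zeta|\big)^\sigma\dd\zeta\dd t\le C\delta(x)^\beta\int_{\pO}|x-\zeta|^{\sigma-N}\dd\zeta\le C\delta(x)^\sigma .
\end{equation}

\subsection{Well-posedness. Proof of Theorem~\ref{thm:wp}}

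\textbf{Item i).} The statements on $\gamma$ and $u^\star$ are Proposition~\ref{prop:range} and \eqref{eq:w}. Since $D_\gamma\bS(r,x,\zeta)=\delta(x)^\gamma p(r,x,\zeta)$, Lemmas~\ref{lem:E} and~\ref{lem:q} give \eqref{E}. We have $\int_t^\infty\eta_r=\int_0^{rt^{-\alpha}}\Phi$, so the expression in \eqref{S3} equals $\int_t^\infty\!\int_{\pO}\Upsilon_x$. By \eqref{eq:conc}, this is at most $Ct^{-\sigma/\kappa}\delta(x)^\sigma$.

\textbf{Item ii).} Let $Y=L^1((0,T)\times\Omega,\mathrm dt\dd m)$, so that $\|u\|_X=\|u/\delta^\gamma\|_Y$. For $(\tau,z)\in[0,T]\times\oO$ let $Q(\tau,z)$ be the function $(t,x)\mapsto q(t-\tau,x,z)$. By \eqref{eq:mass}, $\|Q(\tau,z)\|_Y\le C$. Moreover,
\[
\|Q(\tau,z)-Q(\tau,z')\|_Y\le\int_0^\infty\|p(r,\cdot,z)-p(r,\cdot,z')\|_{L^1(m)}\dd r ,
\]
which tends to zero as $z'\to z$ by dominated convergence. Translations are continuous in $L^1$, so $Q:[0,T]\times\oO\to Y$ is continuous. With the finite measure $\mu=\delta^\gamma F+h$, formula \eqref{eq:H} reads
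\begin{equation}\label{eq:mu}
\cH_\bullet[u_0,f,h]=\delta^\gamma\int Q(\tau,z)\dd\mu(\tau,z),
\end{equation}
and the estimate follows.

Given a test function $\phi$, let $V(\tau,z)$ be the pairing of $Q(\tau,z)\in Y$ with the bounded function $\phi(T-t,x)/\delta(x)^\gamma$. Then $V$ is continuous on $[0,T]\times\oO$. By the symmetry of $q$, we have $V(\tau,y)=\cH[0,\phi,0](T-\tau,y)/\delta(y)^\gamma$ for $y\in\Omega$. Hence $V(\tau,\zeta)=D_\gamma\cH[0,\phi,0](T-\tau,\zeta)$ on $\pO$. Pairing \eqref{eq:mu} with $\phi(T-t,x)$ gives $\int V\dd\mu$, which is the weak-dual identity. The difference of two solutions annihilates every test function, so it vanishes.

\textbf{Item iii).} By a partition of unity, $Q$ is a uniform limit of finite sums $\sum_i\psi_i(\tau,z)v_i$ with $\psi_i$ continuous and $v_i\in Y$. The measures $\mu_j=\delta^\gamma f_j\dd t\dd x$ converge weakly-$*$, and so are bounded. Therefore $\int Q\dd\mu_j\to\int Q\dd h$ in $Y$.\qed

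\section{The singular boundary condition}\label{sec:bc}

We extend $h$ by zero to $\R\times\pO$. For every constant $c_0$,
\begin{equation}\label{eq:ratio}
\frac{\cH[0,0,h](t,x)}{u^\star(x)}-c_0=\int_{\R\times\pO}\Upsilon_x(t-\tau,\zeta)\,\big(\mathrm dh-c_0\dd\tau\dd\zeta\big).
\end{equation}

\subsection{Trace and rate of convergence. Proof of Theorem~\ref{thm:bc}}

We first dispose of the interior data.

\begin{lemma}\label{lem:int}
For $0<\sigma<\sigma_*$ we have $c\delta^{\sigma_*}\le\cK w/w\le C\delta^\sigma$. Under \eqref{eq:data},
\[
|\cH_\bullet[u_0,f,0](t,x)|\le C(1+t^{-1})\,\delta(x)^\sigma u^\star(x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:ae} and the semigroup identity,
\begin{equation}\label{eq:Kw}
\cK w(x)=\int_{\pO}\int_0^\infty r\,p(r,x,\zeta)\dd r\dd\zeta .
\end{equation}
For $r\le1$ use $r\le r^{\sigma/2s}$ and Lemma~\ref{lem:moment}. For $r\ge1$ use \eqref{eq:mass}. This gives $\cK w\le C\delta^{\sigma-\beta}$.

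For the lower bound, $g\ge c$ gives $\cK w\ge c\ge c'\delta^\beta w$. Restricting the integral $\cK w(x)$ to $B(x,\delta(x)/2)$ and using \eqref{eq:g} gives $\cK w\ge c\delta^{2s}w$.

Finally, $\int\eta_r=1$, $\eta_r(t)\le Ct^{-1}$ and $k_C*\eta_r(t)\le Ct^{-\alpha}$. So \eqref{eq:data} and \eqref{eq:ae} imply $|\cH_\bullet[u_0,f,0]|\le C(1+t^{-1})\delta^\gamma\cK w$.
\end{proof}

\textbf{Item ii).} By Lemma~\ref{lem:int} we may take $u_0=f=0$. Use \eqref{eq:ratio} with $c_0=h(t_0,\zeta_0)$. By \eqref{eq:conc}, the set $\{(\tau,\zeta):|t-\tau|^{1/\kappa}+|x-\zeta|\ge R\}$ contributes at most $C\|h\|_\infty(\delta(x)/R)^\sigma$. On its complement $|h-c_0|$ is small, provided $R$ is small and $(t,x)$ is close to $(t_0,\zeta_0)$.

\textbf{Item iii).} Again we may take $u_0=f=0$. We have $|\zeta-\pi(x)|\le2|x-\zeta|$. Taking into account the extension of $h$ by zero, for all $\tau>0$,
\[
|h(t-\tau,\zeta)-h(t,\pi(x))|\le C(1+t^{-\sigma/\kappa})\big(\tau^{1/\kappa}+|x-\zeta|\big)^\sigma .
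\]
The upper bound now follows from \eqref{eq:ratio} and \eqref{eq:conc}.

If $h=1$, then
\[
1-\frac{u(t,x)}{u^\star(x)}=\int_t^\infty\!\!\int_{\pO}\Upsilon_x\ge\frac{c(t)}{w(x)}\int_{\pO}\int_0^\infty(r\wedge1)\,p(r,x,\zeta)\dd r\dd\zeta ,
\]
because $\int_0^{rt^{-\alpha}}\Phi\ge c(t)(r\wedge1)$. Now $\int_1^\infty rp\dd r\le C$, while
\[
\int_1^\infty p(r,x,\zeta)\dd r=T_1[g(\cdot,\zeta)](x)\ge c\,T_1e_1(x)\ge c'.
\]
So $r\wedge1$ may be replaced by $r$ at the cost of a constant. We conclude by \eqref{eq:Kw} and Lemma~\ref{lem:int}.

\textbf{Item i).} Following the elliptic trace in \cite{AGV}, let $J_\eps(v)=\eps^{-1}\int_{A_\eps}|v|/u^\star\dd x$. By \eqref{eq:mu} and \eqref{eq:ae},
\[
\int_0^TJ_\eps\big(\cH_\bullet[u_0,f,h](t)\big)\dd t\le\int b_\eps(z)\dd|\mu|(\tau,z).
\]
By \eqref{eq:b} and dominated convergence, the contribution of $u_0$ and $f$ tends to zero. For $u_0=f=0$, the expression in \eqref{eq:trace} is at most $C\|h\|_{L^1}$. By density it suffices to consider $h\in C_c((0,T)\times\pO)$. For such $h$ the integrand in \eqref{eq:trace} tends to zero uniformly, by \eqref{eq:ratio} and \eqref{eq:conc}.\qed

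\subsection{Almost everywhere limits. Proof of Theorem~\ref{thm:fatou}}

Our bounds for $\Upsilon_x(t,\zeta)$ can be singular at $t=0$ even when $\zeta$ is far from $x$, so a single family of parabolic balls does not suffice. We sum over boxes of all eccentricities, a known device for singular approximate identities (compare \cite[Chapter II]{St}).

\begin{lemma}\label{lem:max}
Let $K_x\ge0$, for $x\in\Omega$, be Borel functions on $\R\times\pO$. Suppose that, for some $\theta>0$, all $t\neq0$, and with $\rho=|x-\zeta|$,
\begin{equation}\label{eq:K}
K_x(t,\zeta)\le\frac C{|t|\rho^{d-1}}\Big(\frac{\delta(x)}\rho\Big)^\theta\Big(\frac{|t|}{\rho^\kappa}\wedge\frac{\rho^\kappa}{|t|}\Big)^\theta .
\end{equation}
Let $h$ be a finite signed measure on $\R\times\pO$. Then for a.e.\ $(t_0,\zeta_0)$ the measure $\nu=|h-h_a(t_0,\zeta_0)\dd\tau\dd\zeta|$ satisfies
\[
\int K_x(t_0-\tau,\zeta)\dd\nu(\tau,\zeta)\to0\qquad\text{as }x\to\zeta_0\text{ non-tangentially}.
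\]
\end{lemma}

\begin{proof}
For $n\in\mathbb Z$ and $R>0$ consider the boxes
\[
B_n(R)=\{(\tau,\zeta)\in\R\times\pO:\ |\tau-t_0|<2^nR^\kappa,\ |\zeta-\zeta_0|<R\},
\]
and let $M_n(t_0,\zeta_0)=\sup_R|h|(B_n(R))/|B_n(R)|$. For $n=0$ these boxes are the balls of a doubling quasi-metric measure space. So the weak type $(1,1)$ inequality and Lebesgue's differentiation theorem for measures hold \cite[Chapter I]{St}. A dilation in time gives the same statements for every $n$, with the same constant. In particular,
\[
\big|\{M_n>2^{\theta|n|/2}\}\big|\le C2^{-\theta|n|/2}\,|h|(\R\times\pO).
\]
By the Borel--Cantelli lemma, a.e.\ $(t_0,\zeta_0)$ has the following three properties:
\[
\sum_n2^{-\theta|n|}M_n<\infty,\qquad\lim_{R\to0}\frac{\nu(B_n(R))}{|B_n(R)|}=0\ \text{ for all }n,\qquad|h|(\{t_0\}\times\pO)=0 .
\]

Fix such a point. Let $|x-\zeta_0|\le a\delta(x)$ and $R_k=2^k\delta(x)$. The set $\{\tau\ne t_0\}$ is the union, over $k\ge0$ and $n\in\mathbb Z$, of the sets
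\[
\{R_{k-1}\le|\zeta-\zeta_0|<R_k,\quad2^{n-1}R_k^\kappa\le|\tau-t_0|<2^nR_k^\kappa\}\subset B_n(R_k),
\]
where the lower bound on $|\zeta-\zeta_0|$ is dropped for $k=0$. On each of them $\rho\asymp R_k$, with constants depending on $a$. Also $|B_n(R_k)|\le C2^nR_k^{\kappa+d-1}$. Therefore \eqref{eq:K} gives
\[
\int K_x(t_0-\tau,\zeta)\dd\nu\le C\sum_{k,n}2^{-\theta(k+|n|)}\frac{\nu(B_n(R_k))}{|B_n(R_k)|}.
\]
Each term tends to zero with $\delta(x)$. The terms are dominated by the summable family $2^{-\theta(k+|n|)}(M_n+|h_a(t_0,\zeta_0)|)$, so the sum tends to zero.
\end{proof}

We now prove the theorem. By Lemma~\ref{lem:int} we may take $u_0=f=0$. Fix $0<\sigma<\sigma_*$, and note that $w(x)^{-1}\rho^{-N}\asymp(\delta(x)/\rho)^\beta\rho^{1-d}$.

\textbf{Item iii).} By \eqref{eq:q2} and \eqref{eq:q3}, $K_x=\Upsilon_x$ satisfies \eqref{eq:K} with $\theta=\min\{\beta,\sigma/\kappa,\alpha\eps_0\}$. Apply Lemma~\ref{lem:max} and \eqref{eq:ratio}. This also shows that the integral defining $u(t,x)$ converges absolutely at the points in question.

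\textbf{Item i).} By \eqref{eq:ratio} and Lemma~\ref{lem:max}, it is enough to check \eqref{eq:K} for
\[
K_x(t,\zeta)=\frac1{2\ell}\int_{t-\ell}^{t+\ell}\Upsilon_x(\tau,\zeta)\dd\tau .
\]
This vanishes for $t<-\ell$. Use \eqref{eq:q1} for $|t|\le2\ell$, \eqref{eq:q2} for $t>2\ell$, and $\ell\le\rho^\kappa$. We obtain
\[
K_x(t,\zeta)\le\frac C{(|t|+\ell)\rho^{d-1}}\Big(\frac{\delta(x)}\rho\Big)^\beta\Big(1\wedge\frac{\rho^\kappa}{|t|}\Big)^{\sigma/\kappa}.
\]
Let $\theta=\min\{1,\sigma/\kappa,\beta/(1+\kappa)\}$. For $|t|\ge\rho^\kappa$, the bound \eqref{eq:K} is immediate. For $|t|\le\rho^\kappa$, it follows from $\beta-\kappa\theta\ge\theta$ and
\[
\frac{|t|}{|t|+\ell}\le\Big(\frac{|t|}\ell\Big)^\theta=\Big(\frac{|t|}{\rho^\kappa}\Big)^\theta\Big(\frac\rho{\delta(x)}\Big)^{\kappa\theta}.
\]

\textbf{Item ii).} Here we iterate maximal functions, as in \cite{JMZ}. Let $M^t$ and $M^\zeta$ be the Hardy--Littlewood maximal operators in time and on $\pO$. By \eqref{eq:q2}, the supremum of $q(\cdot,x,\zeta)$ on $[2^{n-1},2^n]$ is at most $C2^{-n}\int_{2^{n-1}}^{2^{n+1}}q\dd\tau$. Summing over $n\in\mathbb Z$ and using \eqref{eq:q1},
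\[
\int_0^\infty q(\tau,x,\zeta)|h(t-\tau,\zeta)|\dd\tau\le Cg(x,\zeta)\,M^th(t,\zeta).
\]
Since $g(x,\zeta)/w(x)\le C(\delta(x)/\rho)^\beta\rho^{1-d}$, a dyadic decomposition in $\zeta$ gives
\[
\sup_{|x-\zeta_0|\le a\delta(x)}\frac{|\cH[0,0,h](t,x)|}{u^\star(x)}\le C_a\,M^\zeta M^th(t,\zeta_0).
\]
Wiener's inequality \cite[Chapter I]{St} gives $\|M^th\|_{L^1(\Sigma)}\le C\|h\|_{L\log L}$, and $M^\zeta$ is of weak type $(1,1)$. So the supremum exceeds $\lambda$ on a subset of $\Sigma$ of measure at most $C_a\|h\|_{L\log L}/\lambda$.

Apply this to $h-h_j$, where $h_j\in C_c((0,T)\times\pO)$ and $h_j\to h$ in $L\log L$. Theorem~\ref{thm:bc} ii) applies to $h_j$. Hence the set where the upper limit of $|u/u^\star-h(t,\zeta_0)|$ in the cone exceeds $2\lambda$ has measure at most $C_a\|h-h_j\|_{L\log L}/\lambda$. Let $j\to\infty$, and then let $\lambda\to0$ and $a\to\infty$ along sequences.\qed

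\section{Distributional solutions}\label{sec:repr}

\subsection{Reduction to the elliptic problem}

\begin{lemma}\label{lem:volterra}
Let $u\in L^1_{\rm loc}([0,T);L^1(\Omega,\delta^\gamma))$ and let $h$ be a Radon measure on $\Sigma$. Then $u=\cH_\bullet[u_0,f,h]$ if and only if
\begin{equation}\label{eq:V}
u_\chi=\cG[F_\chi-u_{\chi^\sharp}]+\cM[h_\chi]\qquad\text{for all }\chi\in C_c^\infty([0,T)).
\end{equation}
\end{lemma}

\begin{proof}
Let $u_j(t)=\int u\varphi_j\dd x$, and let $\mu_j$ be the time marginal of $e_j(z)\mu$, with $\mu$ as in \eqref{eq:mu}. Both sides of \eqref{eq:V} lie in $L^1(\Omega,\delta^\gamma)$. By Lemma~\ref{lem:p}, \eqref{eq:V} is equivalent to $\int u_j(\chi^\sharp+\lambda_j\chi)\dd t=\int\chi\dd\mu_j$ for all $j$ and $\chi$. Writing each term as an integral against $\chi'$, we see that this means
\begin{equation}\label{eq:ode}
\cI^{1-\alpha}u_j(t)+\lambda_j\cI^1u_j(t)=\mu_j([0,t])\qquad\text{for a.e. }t\text{ and all }j .
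\end{equation}
This equation has at most one locally integrable solution. Indeed, the difference $v$ of two solutions satisfies $v=-\lambda_j\cI^\alpha v$, and iteration gives $v=0$.

The $j$-th coefficient of $\cH_\bullet[u_0,f,h]$ is $P_j*\mu_j$, where $P_j(t)=\int_0^\infty\eta_r(t)e^{-\lambda_jr}\dd r$. The Laplace transform of $P_j$ is $(\lambda^\alpha+\lambda_j)^{-1}$. Thus $\cI^{1-\alpha}P_j+\lambda_j\cI^1P_j=1$, and $P_j*\mu_j$ solves \eqref{eq:ode}.
\end{proof}

\begin{lemma}\label{lem:inj}
If $\psi\in L^1(\Omega,\delta^\gamma)$, then $J_\eps(\cG[\psi])\to0$. If $\nu$ is a finite signed measure on $\pO$ and $J_\eps(\cM[\nu])\to0$, then $\nu=0$. In particular, $\cM$ is injective.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:b}, since $J_\eps(\cG[\psi])\le\int b_\eps|\psi|\delta^\gamma$.

For the second, the part of the integral $b_\eps(\zeta)$ outside $B(\zeta,R)$ is at most $C\eps^\beta R^{-N}$. Hence, for $0\le\varphi\in C(\oO)$,
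\[
\frac1\eps\int_{A_\eps}\varphi\,\frac{\cM[\nu^\pm]}{u^\star}\dd x=\int\varphi\,b_\eps\dd\nu^\pm+o(1).
\]
By assumption the two left-hand sides differ by $o(1)$. So \eqref{eq:b} gives $\nu^+\le C\nu^-$ and $\nu^-\le C\nu^+$. These measures are mutually singular, so both vanish.
\end{proof}

\subsection{Representation and uniqueness. Proof of Theorem~\ref{thm:repr}}

\textbf{Item i).} Let $u=\cH_\bullet[u_0,f,h]$ and $T'<T$. By \eqref{eq:ae} and \eqref{eq:q1}, $\int_0^{T'}|u|\dd t\le\cG[\psi]+\cM[\nu]$, where $\psi$ and $\nu$ are the spatial marginals of $|F|$ and $|h|$ over $[0,T']$. By (M1) this lies in $L^1(\Omega,\omega)$. Then \eqref{eq:V} and (M1) show that $u$ is a distributional solution.

Conversely, let $u\ge0$ be a distributional solution. For $\chi\ge0$, we apply (M2) to $u_\chi\ge0$ and obtain a finite measure $\nu_\chi\ge0$ such that
\[
u_\chi=\cG[F_\chi-u_{\chi^\sharp}]+\cM[\nu_\chi].
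\]
Every $\chi$ is a difference of non-negative test functions, and $\cM$ is injective. So this identity defines $\nu_\chi$ for all $\chi$, and $\nu_\chi$ is linear in $\chi$.

The bilinear form $(\chi,\varphi)\mapsto\int\varphi\dd\nu_\chi$ is non-negative on pairs of non-negative functions. It therefore extends to $C_c([0,T))\times C(\pO)$, and it is given by a Radon measure $h\ge0$ on $\Sigma$ \cite[Chapter 2]{BCR}. Thus $\nu_\chi=h_\chi$, and Lemma~\ref{lem:volterra} gives $u=\cH_\bullet[u_0,f,h]$. The measure $h$ is unique by \eqref{eq:V} and the injectivity of $\cM$.

\textbf{Item ii).} The function $\cH_\bullet[u_0,f,h]$ belongs to the class, with $v=\cH_\bullet[|u_0|,|f|,|h|]$. It satisfies \eqref{eq:trace} by Theorem~\ref{thm:bc}.

Let $u$ be another such solution and let $U=u-\cH_\bullet[u_0,f,h]$. Applying i) to $u+v$ and to $v$, we find $U=\cH[0,0,\tilde h]$ for a signed Radon measure $\tilde h$. By \eqref{eq:trace}, $\int_0^TJ_\eps(U(t))\dd t\to0$. By \eqref{eq:V},
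\[
\cM[\tilde h_\chi]=U_\chi+\cG[U_{\chi^\sharp}].
\]
Lemma~\ref{lem:inj} now gives first $J_\eps(\cM[\tilde h_\chi])\to0$, and then $\tilde h_\chi=0$. Since $\chi$ is arbitrary, $\tilde h=0$ and $U=0$.\qed

\appendix
\section{The hypotheses in the examples}\label{sec:ex}

We consider the restricted ($\gamma=s$), censored ($s>1/2$, $\gamma=2s-1$) and spectral ($\gamma=1$) fractional Laplacians. The classical case $-\Delta$, with $d\ge3$, is included as the spectral case $s=1$. For Hypotheses~\ref{hyp:G} and~\ref{hyp:S} we refer to \cite{CGV1}.

\paragraph{Condition \eqref{O}.}
By Lemma~\ref{lem:E} only $t\le\rho^{2s}$ matters, where $\rho=|x-\zeta|$. We use the heat kernel upper bounds of \cite{CKS1,CKS2,So,Da}; the fractional ones are collected in \cite[Appendix A]{CGV2}. For $r$ in a bounded range they give
\[
p(r,x,\zeta)\le Cr^{1-\gamma/s}\rho^{-d-2s}\quad\text{(restricted, censored)},\qquad p(r,x,\zeta)\le Cr\rho^{-d-2s-2}\quad\text{(spectral)}.
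\]
Integration in $r$ yields \eqref{O}, with $\eps_0=2-\gamma/s\ge1$ and $\eps_0=2$ respectively.

\paragraph{Condition (M1).}
Take $\omega=1$ in the restricted case, where $\Ls\varphi$ is bounded for $\varphi\in C_c^\infty(\Omega)$. In the spectral case take $\omega=\delta$, and let $\mathrm A$ be the Dirichlet Laplacian, so that $\Ls=\mathrm A^s$. The operator $\mathrm A^{s-1}$ is symmetric and preserves positivity. It is bounded on $\delta L^\infty(\Omega)$ and on $L^1(\Omega,\delta)$, because $\varphi_1\asymp\delta$. Hence $\Ls\varphi=\mathrm A^{s-1}(-\Delta\varphi)\in\delta L^\infty(\Omega)$.

In both cases \eqref{eq:g} gives $\omega(x)\delta(x)^\gamma g(x,z)\le C|x-z|^{s-d}$. So $\cG[\psi]$ and $\cM[\nu]$ lie in $L^1(\Omega,\omega)$. Since $\cG[\Ls\varphi]=\varphi$, we get $\Ls\cG[\psi]=\psi$ by Fubini's theorem. By Vitali's theorem, $\int D_\gamma\bG(x,\zeta)\Ls\varphi(x)\dd x=D_\gamma\varphi(\zeta)=0$, so $\Ls\cM[\nu]=0$.

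\paragraph{Condition (M2), restricted case.}
Let $V=v-\cG[\psi]$, extended by zero outside $\Omega$. It is integrable, and $(-\Delta)^sV=0$ in $\Omega$ in the sense of distributions. By the Weyl lemma of \cite{BB}, after a change on a null set, $V$ has the mean value property $V=P_D[V]$ in every smooth $D\Subset\Omega$. Here $P_D$ is the Poisson operator of $(-\Delta)^s$ in $D$. Let $\cG_D$ be the Green operator of $D$. Since $V\ge-\cG[|\psi|]$,
\[
V\ge-P_D\big[\cG[|\psi|]\big]=\cG_D[|\psi|]-\cG[|\psi|]\to0\qquad\text{a.e., as }D\uparrow\Omega .
\]
So $V\ge0$. By \cite{Bo}, a non-negative $s$-harmonic function in $\Omega$ that vanishes outside $\Omega$ is the integral of the Martin kernel against a finite non-negative measure on $\pO$. That kernel is $D_\gamma\bG(x,\zeta)/D_\gamma\bG(x_0,\zeta)$ for a fixed $x_0\in\Omega$, and its denominator is bounded above and below. Hence $V=\cM[\nu]$ with $\nu\ge0$.

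\paragraph{Condition (M2), spectral case.}
The function $V=\mathrm A^{s-1}v\ge0$ solves $-\Delta V=\psi$ in the sense of distributions. Thus $V+\mathrm A^{-1}\psi^-$ is non-negative and superharmonic, with Riesz measure $\psi^+$. By the classical Riesz--Herglotz theorem \cite{MV}, $V-\mathrm A^{-1}\psi$ is the Poisson integral of a finite measure $\nu\ge0$.

The eigenvalues of $\mathrm A$ are $\Lambda_j=\lambda_j^{1/s}$, and $e_j|_{\pO}$ is the inward normal derivative of $\varphi_j$. Pairing with $\varphi_j$ gives
\[
\Lambda_j^{s-1}\int v\varphi_j=\Lambda_j^{-1}\Big(\int\psi\varphi_j+\int e_j\dd\nu\Big).
\]
So $v$ and $\cG[\psi]+\cM[\nu]$ have the same coefficients, and they coincide by Lemma~\ref{lem:p}.

\end{document}
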